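\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\par\medskip}

\title{\Large Non-Randers Finsler metrics of weakly isotropic flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Finsler metrics of weakly isotropic flag curvature $\K=3\theta/F+\sigma$.
A theorem of B. Li asserts that in dimension $n\geq3$ such a metric is of Randers type or has constant flag curvature. We show that a third class exists, and we replace the theorem by a structure theorem that includes this class. Near a non-Randers point we determine exactly which pairs $(\theta,\sigma)$ occur, and we realize each of them with an arbitrary Minkowski norm at the point. We also construct non-Randers examples on every sphere $S^n$, $n\geq2$. The case $n=2$ answers Li's open problem. For projectively flat metrics the Randers conclusion does hold, and we give a new proof.
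\end{abstract}

\textbf{MR Subject Classification (2020)} 53B40, 53C60.

\section{Introduction}

A Finsler metric $F$ on an $n$-dimensional manifold $M$ assigns a flag curvature to each tangent plane with a marked nonzero vector $y$. If this number is a function $\K(x,y)$ of the marked vector alone, $F$ is said to be of {\it scalar flag curvature}. For $n\geq3$ the only Riemannian examples are the space forms, while Finslerian examples are plentiful. One would like to know which functions $\K$ occur and what they say about $F$. We take up this inverse problem for {\it weakly isotropic flag curvature},
\be\label{wi}
\K=\frac{3\theta}{F}+\sigma ,
\ee
with $\theta$ a $1$-form and $\sigma$ a function on $M$.

Chen, Mo and Shen \cite{CMS} showed that (\ref{wi}) holds for every metric of scalar flag curvature with almost isotropic S-curvature. For $n\geq3$, the Randers metrics satisfying (\ref{wi}) arise by navigation from a space form and a conformal vector field \cite{CS,SY}. Feng \cite{Feng} has recently extended this description to all Randers metrics of scalar flag curvature. For general metrics, Li \cite[Theorem 1.1]{Li} stated that (\ref{wi}) and $n\geq3$ force $F$ to be Randers or of constant flag curvature, and asked whether a non-Randers example with $\theta\neq0$ exists for $n=2$. The statement is still quoted in this form \cite{GL}.

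It fails, however, in every dimension. Let $N$ be any non-Randers Minkowski norm on $\R^n$, with dual norm $N^*$. Near the origin define $\bar F$ through its dual, and then $F$, by
\be\label{ex}
\bar F^*(x,p)^2=N^*(p)^2-\la p,x\ra^2,\qquad F=\bar F-d\arcsin(\delta x^1),
\ee
where $\delta>0$ is small. A short computation, given in Section \ref{sphere}, shows that the non-Randers metric $F$ satisfies (\ref{wi}) with $\theta\neq0$.

Our first theorem describes the missing class. Given $a,q\in\R^k$, a $k\times k$ matrix $L$ and $\mu\in\R$, define functions of $z\in\R^k$ by
\be\label{ws}
w=\la a,z\ra,\qquad \sigma=\tfrac34w^2-\la a,Lz\ra+\mu ,
\ee
and consider the system
\be\label{ode}
\ddot z=(2L-w)\dot z-2\dot w\,z-\big(L-\tfrac12w\big)^2z-\sigma z+q .
\ee
Let $M_*$ be the set of points $x$ at which $F(x,\cdot)$ is not a Randers norm. It is open. On the interior of its complement the classification in \cite{CS,SY} applies.

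\begin{thm}\label{thm1}
Let $F$ satisfy (\ref{wi}) on a manifold of dimension $n\geq3$. Let $U\subset M_*$ be open, connected and simply connected, and let $x_0\in U$.

(i) There are an integer $0\leq k\leq n$, a submersion $z:U\to\R^k$ with $z(x_0)=0$, and constants $(a,L,q,\mu)$ such that $\theta=\frac12dw$, the function $\sigma$ is given by (\ref{ws}), and $z$ satisfies (\ref{ode}) along every unit speed geodesic.

(ii) On a dense open subset of $U$ there is a closed $1$-form $\beta$ such that $F+\beta$ has constant flag curvature on the cone where it is positive.

Conversely, if a metric of scalar flag curvature admits a submersion $z$ with $k\geq1$ satisfying (\ref{ode}) along unit speed geodesics, then (\ref{wi}) holds with $\theta=\frac12dw$ and $\sigma$ as in (\ref{ws}).
\end{thm}

Thus the alternative ``constant flag curvature'' survives only up to a closed $1$-form, in the sense of (ii). The metric $F$ itself has constant flag curvature exactly when $a=0$. The proof uses the functions whose second derivative along unit speed geodesics is affine in the velocity. We show that they carry a recursion operator, and that on $U$ they form a finite-dimensional space.

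When $k=n$ we can find all the metrics. Define a linear map of $\R\times\R\times\R^k$ by
\be\label{B}
B(\tau,r,\zeta)=\big(-r,\ \mu\tau+\la a,\zeta\ra,\ \tau q+L\zeta\big),
\ee
and for a covector $\xi$ on $\R^k$ put $\Xi_\xi(\tau,r,\zeta)=\xi(\zeta)-\tau$.

\begin{thm}\label{thm2}
Let $k=n\geq2$. For any constants $(a,L,q,\mu)$ and any Minkowski norm $N$ on $\R^n$, there is a unique germ of Finsler metric $F$ at $0$ such that $F(0,\cdot)=N$ and the unit speed geodesics satisfy (\ref{ode}) with $z=x$. It is given by
\be\label{F}
F(x,y)=\max_{N^*(\xi)=1}\psi_{x^i}(x,\xi)y^i,\qquad
\Xi_\xi\big(e^{-\psi(x,\xi)B}(0,1,x)\big)=0,\quad \psi(0,\xi)=0 .
\ee
It satisfies (\ref{wi}) with $\theta=\frac12dw$ and $\sigma$ as in (\ref{ws}).
\end{thm}

Taking $n=2$, $a\neq0$ and $N$ non-Randers answers the open problem of \cite{Li} affirmatively. We do not parametrize the metrics with $k<n$, a task which contains the classification of metrics of constant flag curvature. Nevertheless, the two theorems determine all possible curvature data.

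\begin{cor}\label{cor}
Let $n\geq3$, let $\theta$ and $\sigma$ be given near $x_0$, and let $N$ be a non-Randers Minkowski norm on $T_{x_0}M$. A Finsler metric satisfying (\ref{wi}) and $F(x_0,\cdot)=N$ exists near $x_0$ if and only if, near $x_0$, the form $\theta$ is closed and one of the following holds.

(i) $\theta=0$ and $\sigma$ is constant.

(ii) $\theta(x_0)\neq0$, and $\sigma-3c^2$ is constant for some function $c$ with $dc=\theta$.

(iii) $\theta\wedge d\sigma\neq0$ at $x_0$.
\end{cor}

Neither compactness nor almost isotropic S-curvature restores the Randers conclusion. In particular, \cite[Corollary 1.2]{Li} also fails.

\begin{thm}\label{thm3}
For every $n\geq2$ there are non-Randers Finsler metrics on $S^n$ of scalar flag curvature with
\[
\K=\frac{3\,dc}{F}+3c^2+1,\qquad \mathbf S=(n+1)(cF+\eta),
\]
where $c$ is a nonconstant function and $\eta$ is an exact $1$-form.
\end{thm}

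The construction is explicit and contains an arbitrary function of one variable.

The projectively flat case is different. The next statement is due to Li \cite[Theorem 1.3]{Li}. Its original proof uses a lemma that is not valid (see the remark in Section \ref{pf1}), so we supply another.

\begin{thm}\label{thm4}
Let $F$ be a locally projectively flat Finsler metric satisfying (\ref{wi}), with $n\geq2$. Then $F$ is of Randers type at every point where $\theta\neq0$.
\end{thm}

The conditions of Corollary \ref{cor} are also sufficient for $n=2$, but our proof of necessity does not apply there. This leaves the following question.

\noindent{\bf Open Problem}: Which pairs $(\theta,\sigma)$ occur on Finsler surfaces? Must $\theta$ be closed?

\section{Preliminaries}

The standard facts in this section can be found in \cite{Sh1,Sh2}. Finsler metrics are smooth, positive and strongly convex on all of $TM\setminus\{0\}$, and need not be reversible. A {\it Randers norm} is a Minkowski norm that is the sum of a Euclidean norm and a linear form. Equivalently, its dual unit sphere is an ellipsoid.

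We write $G^i$ for the geodesic coefficients and $R^i_{\ k}$ for the Riemann curvature. A subscript ``$\cdot i$'' denotes $\partial/\partial y^i$, a subscript ``$|i$'' the horizontal derivative of the Berwald connection, and the index $0$ contraction with $y$. One always has $R^i_{\ k}y^k=0$ and $F_{\cdot i}R^i_{\ k}=0$. Scalar flag curvature means
\[
R^i_{\ k}=\K\,(F^2\delta^i_k-FF_{\cdot k}y^i).
\]

The unit speed geodesics are the projections of the Reeb orbits of $p_i\,dx^i$ on $\{F^*=1\}$, which are the Hamiltonian orbits of $\frac12F^{*2}$. If $F^*(x,d\psi)=1$, the integral curves of $F^*_{p_i}(x,d\psi)\,\partial/\partial x^i$ are unit speed geodesics.

Given a volume form ${\rm vol}$ and a frame $b_i$ along a geodesic $\gamma$, the {\it S-curvature} is
\[
\mathbf S(\dot\gamma)=\frac{d}{dt}\log\frac{\sqrt{\det g_{\dot\gamma}(b_i,b_j)}}{|{\rm vol}(b_1,\dots,b_n)|}.
\]
A change of volume form adds an exact $1$-form, so the choice does not matter in Theorem \ref{thm3}.

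\begin{lem}[\cite{Sh1}]\label{proj}
Let $F$ have scalar flag curvature $\K$, let $\beta$ be a closed $1$-form and put $\bar F=F+\beta$. On the cone $\bar F>0$ we have $\bar G^i=G^i+Py^i$ with $P=\bar F_{|0}/(2\bar F)$. There $\bar F$ has scalar flag curvature $\bar\K$ and, for a fixed volume form,
\[
\bar\K\bar F^2=\K F^2+P^2-P_{|0},\qquad \bar{\mathbf S}=\mathbf S+(n+1)P .
\]
\end{lem}

We need one consequence of the Bianchi identity. For $n\geq3$ it is \cite[Lemma 3.1]{Li}. For projectively flat surfaces it goes back to Berwald \cite{Be}, and it is the contraction of \cite[Lemma 5.1]{Li} with $y$. These two lemmas of \cite{Li} are not affected by the errors discussed below.

\begin{lem}\label{bianchi}
Let $F$ have scalar flag curvature. If $n\geq3$, or if $F$ is locally projectively flat, then
$F\K_{|k}-F_{\cdot k}\K_{|0}=\frac13F\K_{\cdot k|0}$.
\end{lem}

Finally, the Schwarzian derivative $\{\lambda,t\}=\dddot\lambda/\dot\lambda-\frac32(\ddot\lambda/\dot\lambda)^2$ obeys the chain rule
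$\{\lambda,t\}=\{\lambda,\bar t\}(d\bar t/dt)^2+\{\bar t,t\}$.
The ratio $\lambda$ of two independent solutions of $\ddot\zeta+b_1\dot\zeta+b_0\zeta=0$ satisfies
\be\label{schw}
\{\lambda,t\}=2b_0-\dot b_1-\tfrac12b_1^2 .
\ee

\section{Berwald Connection and Main Lemmas}\label{main}

In this section $n\geq2$. We work on the unit sphere bundle $SM$ and extend functions on it homogeneously of degree zero. A $1$-form $\eta$ is also regarded as the function $\eta(y)$ on $SM$. We write $\phi\equiv\phi'$ if $\phi-\phi'$ is a function on $M$. For a function $\phi$ and a covector field $T$ over $SM$, put
\[
\dot\phi=\frac{\phi_{|0}}F,\qquad (V\phi)_i=F\phi_{\cdot i},\qquad (H\phi)_i=\phi_{|i}-\dot\phi F_{\cdot i},
\]
\[
\dot T_i=\frac{T_{i|0}}F,\qquad (\cR T)_i=\frac{T_mR^m_{\ i}}{F^2}.
\]
The covectors $V\phi$ and $H\phi$ annihilate $y$, so they are determined by their restrictions to $T_y(S_xM)$. The restriction of $V\phi$ is the differential of $\phi|_{S_xM}$. The Ricci identities $\phi_{|i\cdot j}=\phi_{\cdot j|i}$ and $(\phi_{|i|j}-\phi_{|j|i})y^j=\phi_{\cdot m}R^m_{\ i}$ give
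\be\label{comm}
V\dot\phi=(V\phi)^{\textstyle\cdot}+H\phi,\qquad H\dot\phi=(H\phi)^{\textstyle\cdot}-\cR V\phi .
\ee

\begin{lem}\label{basic}
For a function $g$ and a $1$-form $\eta$ on $M$,
\be\label{id}
Hg=V\dot g,\qquad 2\cR V\dot g=V\dddot g-3H\ddot g,\qquad 2H\eta=V\dot\eta-\iota_yd\eta .
\ee
\end{lem}
\pf Since $Vg=0$, (\ref{comm}) with $\phi=g$ gives $V\dot g=Hg$ and $H\dot g=(V\dot g)^{\textstyle\cdot}$. With $\phi=\dot g$ it then gives $V\ddot g=2H\dot g$ and $H\ddot g=\frac12(V\ddot g)^{\textstyle\cdot}-\cR V\dot g$. Hence
\[
V\dddot g=(V\ddot g)^{\textstyle\cdot}+H\ddot g=3H\ddot g+2\cR V\dot g .
\]
On $T_y(S_xM)$ the covectors $H\eta$, $V\dot\eta$ and $\iota_yd\eta$ agree with $\eta_{0|i}$, $\eta_{i|0}+\eta_{0|i}$ and $\eta_{i|0}-\eta_{0|i}$ respectively. This proves the last identity. \qed

\begin{lem}\label{exact}
If $\Omega$ is a $2$-form on $M$ and $\iota_y\Omega=V\phi$, then $\Omega=0$ and $\phi\equiv0$.
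\end{lem}
\pf Intersect $S_xM$ with a $2$-plane through the origin. The integral of $\Omega(y,dy)=d\phi$ around this curve is zero. By Stokes' theorem it is twice the integral of $\Omega_x$ over the enclosed region. Thus $\Omega_x$ vanishes on every plane. Then $V\phi=0$, and $S_xM$ is connected. \qed

The next lemma is contained in \cite[Lemmas 3.4 and 5.2]{Li}. We include a short proof.

\begin{lem}\label{closed}
Let $F$ satisfy (\ref{wi}), with $n\geq3$ or $F$ locally projectively flat. Then $d\theta=0$. If $\theta=\frac12dw$, then $\K=\frac32\dot w+\sigma$ and $\ddot w\equiv-2\dot\sigma$.
\end{lem}
\pf Lemma \ref{bianchi} says $3H\K=(V\K)^{\textstyle\cdot}$, which by (\ref{comm}) is $V\dot\K=4H\K$. Inserting $\K=3\theta+\sigma$ and using (\ref{id}), we get $2\iota_yd\theta=V(\dot\theta+\dot\sigma)$. Now apply Lemma \ref{exact}. \qed

Call a function $g$ on an open subset of $M$ {\it admissible} if
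\[
\ddot g=h_g+\eta_g
\]
for a function $h_g$ and a $1$-form $\eta_g$ on that subset. The functions $1,y^1,\dots,y^n$ are linearly independent on $S_xM$, so $h_g$ and $\eta_g$ are unique and depend linearly on $g$. In Lemma \ref{closed}, $w$ is admissible and $\eta_w=-2d\sigma$.

The following lemma is the main tool. It makes no assumption on the curvature.

\begin{lem}\label{key}
Let $w,\sigma$ be functions on $M$ and let $g$ be admissible. Then $\cR V\dot g=(\frac32\dot w+\sigma)V\dot g$ if and only if
\be\label{two}
d\eta_g=dw\wedge dg\qquad\mbox{and}\qquad 4\dot h_g+\dot\eta_g+3\dot w\dot g+4\sigma\dot g\equiv0 .
\ee
If $\ddot w\equiv-2\dot\sigma$ and $\eta_g=2d\hat g-w\,dg-2g\,dw$ for a function $\hat g$, then (\ref{two}) is equivalent to
\be\label{rec}
4(h_g+\sigma g)^{\textstyle\cdot}+2\ddot{\hat g}-w\ddot g\equiv0 .
\ee
\end{lem}
\pf By (\ref{id}),
\[
4\cR V\dot g=2V(\dot h_g+\dot\eta_g)-6H(h_g+\eta_g)=3\iota_yd\eta_g-V(4\dot h_g+\dot\eta_g).
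\]
Since $\iota_y(dw\wedge dg)=\dot wV\dot g-\dot gV\dot w$, we also have
\[
4(\tfrac32\dot w+\sigma)V\dot g=3\iota_y(dw\wedge dg)+V(3\dot w\dot g+4\sigma\dot g).
\]
Subtracting and applying Lemma \ref{exact} proves the first assertion. Under the additional hypotheses the first condition in (\ref{two}) holds automatically, and
\[
\dot\eta_g=2\ddot{\hat g}-w\ddot g-3\dot w\dot g-2g\ddot w\equiv2\ddot{\hat g}-w\ddot g-3\dot w\dot g+4g\dot\sigma .
\]
This turns the second condition into (\ref{rec}). \qed

\begin{lem}\label{system}
Let $U$ be connected and let $z:U\to\R^k$ have admissible components. Define $w,\sigma$ by (\ref{ws}) and suppose that
\be\label{eta}
\eta_z=(2L-w)\,dz-2z\,dw .
\ee
Then $\cR V\dot z=(\frac32\dot w+\sigma)V\dot z$ if and only if (\ref{ode}) holds for some constant $q$.
\end{lem}
\pf Pairing (\ref{eta}) with $a$ gives $\eta_w=-2d\sigma$. So Lemma \ref{key} applies with $\hat z=Lz$, and (\ref{rec}) becomes
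\[
4\,d(h_z+\sigma z)+(2L-w)\eta_z=0 .
\]
By (\ref{eta}), $(2L-w)\eta_z=d\big[(2L-w)^2z\big]$. The condition therefore says that $h_z+\sigma z+(L-\frac12w)^2z$ is a constant $q$. This is (\ref{ode}). \qed

The non-Randers hypothesis enters through the following criterion, a variant of \cite[Lemma 3.5]{Li}.

\begin{lem}\label{randers}
A Minkowski norm $N$ is a Randers norm if and only if $hN^2+\eta N=Q$ for a number $h$, a linear form $\eta$ and a quadratic form $Q$, not all zero.
\end{lem}
\pf A Randers norm clearly satisfies such a relation. Conversely, if $h=0$, comparing $y$ with $-y$ gives $\eta(y)(N(y)+N(-y))=0$, so $\eta=0$ and $Q=0$. Hence $h\neq0$, and the square of $N_1=N+\eta/(2h)$ is a quadratic form. For $y\neq0$ we have $N_1(y)^2=N_1(-y)^2$ and $N_1(y)+N_1(-y)>0$. So $N_1(y)>0$, and $N_1$ is Euclidean. \qed

\begin{lem}\label{crit}
The set $M_*$ is open. An admissible function on a connected open subset of $M_*$ is constant or has no critical point.
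\end{lem}
\pf In local coordinates consider the linear map
\[
E_x(Q,\eta,h)=Q-\eta F(x,\cdot)-hF(x,\cdot)^2
\]
from a finite-dimensional space to the continuous functions on the Euclidean unit sphere. It depends continuously on $x$, and by Lemma \ref{randers} it is injective exactly when $x\in M_*$. Thus $M_*$ is open, and $E_x$ is bounded below locally uniformly on $M_*$.

Admissibility of $g$ means
\[
E_x(g_{x^ix^j}y^iy^j,\eta_g,h_g)=2g_{x^m}G^m .
\]
Hence $|\partial^2g|\leq C|\partial g|$ locally. By Gronwall's inequality along segments, the closed set $\{dg=0\}$ is also open. \qed

\section{Proof of Theorem \ref{thm1}}\label{pf1}

We first linearize the system (\ref{ode}). Put $X=(0,1,z)\in\R^{k+2}$, and let $B$ be given by (\ref{B}).

\begin{lem}\label{plane}
A curve $z(t)$ solves (\ref{ode}) if and only if $Z(t)=e^{-tB}X(t)$ stays in a fixed $2$-dimensional subspace. In this case
\be\label{Z}
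\ddot Z+w\dot Z+(2\dot w+\sigma+\tfrac14w^2)Z=0 .
\ee
\end{lem}
\pf Set $v=\dot z-Lz+wz$ and $Y=(1,0,v)$. For any curve,
\[
\dot X-BX=Y-wX,\qquad \dot Y-BY=\big(0,\,-\mu-\la a,v\ra,\ \dot v-Lv-q\big).
\]
Thus $Z$ and $\dot Z$ are independent and span $e^{-tB}\,{\rm span}\{X,Y\}$. This plane is constant if and only if $\dot Y-BY\in{\rm span}\{X,Y\}$. By the first two components, this means $\dot Y-BY=-(\mu+\la a,v\ra)X$, that is,
\[
\dot v=Lv+q-(\mu+\la a,v\ra)z .
\]
Since $\mu+\la a,v\ra=\dot w+\sigma+\frac14w^2$, the last equation is (\ref{ode}). Differentiating $\dot Z+wZ=e^{-tB}Y$ gives (\ref{Z}). \qed

\noindent{\bf Proof of Theorem \ref{thm1}}:
(i) By Lemma \ref{closed}, $\theta=\frac12dw$ on $U$, where $w(x_0)=0$ and $\ddot w\equiv-2\dot\sigma$. Let $\mathcal A$ be the space of admissible functions on $U$ that vanish at $x_0$. By Lemma \ref{crit}, the map $g\mapsto dg(x)$ is injective on $\mathcal A$ for every $x\in U$. So $k=\dim\mathcal A\leq n$, and a basis of $\mathcal A$ defines a submersion $z:U\to\R^k$. As $w\in\mathcal A$, we have $w=\la a,z\ra$ for some $a$.

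Let $g\in\mathcal A$. Since $\cR V\dot g=\K V\dot g$, both conditions (\ref{two}) hold. The first says that $\eta_g+w\,dg+2g\,dw$ is closed. Write this form as $2d\hat g$ with $\hat g(x_0)=0$. Then (\ref{rec}) shows that $\hat g$ is again admissible. So $g\mapsto\hat g$ is an endomorphism of $\mathcal A$, and $\hat z=Lz$ for a constant matrix $L$. This gives (\ref{eta}). Pairing with $a$, we find
\[
-2d\sigma=\eta_w=2\,d\la a,Lz\ra-3w\,dw .
\]
Hence $\sigma$ has the form (\ref{ws}), and Lemma \ref{system} yields (\ref{ode}).

(ii) The map $B$ is not a multiple of the identity. So its transpose has a non-real eigenvalue, two distinct real eigenvalues, or a nontrivial Jordan block. In each case the transpose has an invariant $2$-plane on which it is not scalar. Dually, there are a surjection $\rho:\R^{k+2}\to\R^2$ and a non-scalar matrix $B_0$ with $\rho B=B_0\rho$.

The polynomial $\Lambda(z)=\det(\rho X,B_0\rho X)$ is not identically zero. Otherwise, with $E=\{\tau=0\}$, every nonzero vector of $\rho(E)$ would be an eigenvector of $B_0$. Then $\rho(E)$ would be a proper invariant subspace, which is impossible because $E+BE=\R^{k+2}$. Since $z$ is a submersion, $\{\Lambda(z)\neq0\}$ is dense and open in $U$. On this set put
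\[
\beta=-\frac{\det(\rho X,\rho\,dX)}{\Lambda},\qquad \bar F=F+\beta .
\]
The form $\beta$ is pulled back from an open subset of the projective line, so it is closed. Write locally $\beta=df$. By the definition of $\beta$, the vector $e^{fB_0}\rho X$ has a constant direction $\zeta_0$, which is not an eigendirection of $B_0$.

Take a unit speed geodesic of $F$ along which $\bar F>0$. Its $\bar F$-arc length is $\bar t=t+f$, and $\rho Z=e^{-tB_0}\rho X$ is proportional to $e^{-\bar tB_0}\zeta_0$. Let $\lambda$ be a ratio of the two components of $\rho Z$. Applying (\ref{schw}) to (\ref{Z}), and to the Cayley--Hamilton equation for $e^{-\bar tB_0}\zeta_0$, we get
\[
\{\lambda,t\}=3\dot w+2\sigma=2\K,\qquad \{\lambda,\bar t\}=2\bar\mu,\qquad \bar\mu:=\det B_0-\tfrac14({\rm tr}\,B_0)^2 .
\]
With $P$ as in Lemma \ref{proj} we have $\{\bar t,t\}=2\dot P-2P^2$. The chain rule gives $\bar\mu\bar F^2=\K+P^2-\dot P$, and Lemma \ref{proj} gives $\bar\K=\bar\mu$.

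For the converse, Lemma \ref{system} shows that $\K=\frac32\dot w+\sigma$ wherever $V\dot z\neq0$. This set is dense in $SM$. \qed

\noindent{\bf Remark.} The argument of \cite{Li}, in the accepted version of October 2017, fails at two places. We use its notation. In the proof of Proposition 4.1, the form $df+\sigma\theta$ is treated as closed when its covariant derivative is rewritten as a vertical derivative. This assumes the conclusion $\theta\wedge d\sigma=0$ and loses case (iii) of Corollary \ref{cor}. In the proof of Lemma 4.2, the term $\theta^2/(\lambda F^2)$ has the wrong sign. With the correct sign the terms quadratic in $\theta$ cancel, and case (ii) is not excluded.

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

We apply Jacobi's method of complete integrals. The construction is a projective analogue of the description of Randers metrics by light rays and a conformal Killing field, which is used in \cite{Feng}.

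\medskip
\noindent{\bf Proof of Theorem \ref{thm2}}:
At $x=0$, $\psi=0$, the function $\Xi_\xi(e^{-\psi B}(0,1,x))$ vanishes and has differential $\xi(dx)-d\psi$. Since $\{N^*=1\}$ is compact, the implicit function theorem defines a smooth $\psi(x,\xi)$ for small $x$, with $d_x\psi(0,\xi)=\xi$. For small $x$, the map $\xi\mapsto d_x\psi(x,\xi)$ is therefore an embedding onto a strongly convex hypersurface surrounding the origin. Its support function $F$ is a Finsler metric with $F(0,\cdot)=N$ and
\be\label{eik}
F^*\big(x,d_x\psi(x,\xi)\big)=1 .
\ee

Every unit covector is $d_x\psi(x,\xi)$ for some $\xi$. So every unit speed geodesic $x(t)$ is an integral curve of $F^*_p(x,d_x\psi)$ for a fixed $\xi$. Along it $d\psi/dt=1$, and we shift the parameter so that $\psi=t$. Let $\partial_\alpha$, $1\leq\alpha\leq n-1$, be coordinate derivatives on $\{N^*=1\}$. Applying $\partial_\alpha$ to (\ref{eik}) shows that $c_\alpha=\partial_\alpha\psi$ is constant along the geodesic.

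By (\ref{F}) and its $\partial_\alpha$-derivatives, the curve $Z(t)=e^{-tB}(0,1,x(t))$ is annihilated by the $n$ constant linear forms
\[
\Xi_\xi,\qquad \partial_\alpha\Xi_\xi-c_\alpha\,\Xi_\xi\circ B .
\]
These are independent when all $c_\alpha=0$, because $\xi$ and the $\partial_\alpha\xi$ are independent. As $c_\alpha=O(|x|)$, they are independent for all geodesics in a small ball. So $Z(t)$ lies in a fixed $2$-plane, and $x(t)$ solves (\ref{ode}) by Lemma \ref{plane}.

The covectors $V\dot x^i$ span the annihilator of $y$. By Lemma \ref{system}, $\cR$ acts on this annihilator as multiplication by $\frac32\dot w+\sigma$. Together with $F_{\cdot i}R^i_{\ k}=0$, this says that $F$ has scalar flag curvature $\frac32\dot w+\sigma$.

It remains to prove uniqueness. Equation (\ref{ode}) says that $-2G^i=h^i(x)F^2+\eta^i_l(x)y^lF$ with prescribed coefficients. Hence $F_{|j}=0$ reads
\[
F_{x^j}=-\tfrac12F_{\cdot i}\big(2h^iFF_{\cdot j}+\eta^i_jF+\eta^i_ly^lF_{\cdot j}\big).
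\]
The difference $W$ of two solutions thus satisfies $W_{x^j}=A^l_jW_{\cdot l}+A_jW$, where $A^l_j$ and $A_j$ are smooth for $y\neq0$ and homogeneous in $y$ of degrees one and zero. Along a ray from $x=0$ this is a linear transport equation. By homogeneity its characteristics reach neither $y=0$ nor infinity. So $W(0,\cdot)=0$ implies $W=0$. \qed

\noindent{\bf Proof of Corollary \ref{cor}}:
If $F$ exists, apply Theorem \ref{thm1} near $x_0$. If $a=0$, we are in case (i). If $a\neq0$ and $L^Ta=\lambda a$, we are in case (ii) with $c=\frac12w-\frac13\lambda$. Otherwise $a$ and $L^Ta$ are independent, which gives (iii).

Conversely, put $\mu=\sigma(x_0)$ and $q=0$, and define $w$ by $dw=2\theta$, $w(x_0)=0$. We choose coordinates centered at $x_0$ in which (\ref{ws}) holds with $z=x$. In case (i) take $a=0$. In case (ii) take $x^1=w$, $a=e_1$ and $L=-3c(x_0)I$. In case (iii) take $x^1=w$, $x^2=\frac34w^2-\sigma+\mu$, $a=e_1$ and any $L$ with $L^Te_1=e_2$. Theorem \ref{thm2} now provides $F$. \qed

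\section{Non-Randers metrics on spheres}\label{sphere}

For the round sphere, the following deformation gives Randers metrics found in \cite{CMS}. The point here is that $\bar F$ need not be Riemannian.

\begin{lem}\label{deform}
Let $\bar F$ have constant flag curvature $1$. Let $u$ be a function with $|u|<1$ and $\ddot u=-u$ along the unit speed geodesics of $\bar F$. Put $f=\arcsin u$ and $w=\tan f$, and suppose that $F=\bar F-df$ is positive. Then $F$ has scalar flag curvature, and
\[
\K=\frac{3\,dw}{2F}+\frac34w^2+1,\qquad \mathbf S=\bar{\mathbf S}+(n+1)\big(\tfrac12wF+w\,df\big).
\]
\end{lem}
\pf Along a unit speed geodesic of $\bar F$ we have $F=1-\dot f$ and $\ddot f=w(\dot f^2-1)$. Therefore
\[
\dot F=wF(2-F),\qquad \dot w=(1+w^2)(1-F),\qquad P=\frac{\dot F}{2F}=\tfrac12w(2-F)=\tfrac12wF+w\dot f .
\]
Apply Lemma \ref{proj} with the roles of the metrics exchanged. It gives the formula for $\mathbf S$, and
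\begin{align*}
\K F^2&=1+\tfrac14w^2(2-F)^2-\tfrac12(1+w^2)(1-F)(2-F)+\tfrac12w^2F(2-F)\\
&=\tfrac32\dot wF+(1+\tfrac34w^2)F^2 .
\end{align*}
\qed

\noindent{\bf Example.} We verify the claim about (\ref{ex}). Let $\mathcal E=\frac12N^{*2}$ and $m=\la p,x\ra$. On $\bar F^*=1$, Hamilton's equations give
\[
\dot x=\mathcal E_p-mx,\qquad \dot p=mp,\qquad \dot m=2\mathcal E=1+m^2 .
\]
Since $\mathcal E_p$ is homogeneous of degree one, $\ddot x=m\mathcal E_p-\dot mx-m\dot x=-x$. By (\ref{id}), $\cR V\dot x^i=V\dot x^i$ for all $i$, so $\bar F$ has constant flag curvature $1$. Lemma \ref{deform} applies with $u=\delta x^1$, and $F(0,y)=N(y)-\delta y^1$ is not a Randers norm.

\medskip
To get global examples we twist the great circles by a variable rotation. The twist was suggested by the holomorphic discs of LeBrun and Mason \cite{LM} and by Bryant's constructions \cite{Br}, but the proof uses neither.

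\medskip
\noindent{\bf Proof of Theorem \ref{thm3}}:
Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. Define $J$ by $Je_1=e_2$, $Je_2=-e_1$, and $Je_i=0$ otherwise. On
\[
\Sigma=\{(x,\nu)\in S^n\times S^n:\la x,\nu\ra=0\}
\]
let $\mathcal G$ be the vector field $\dot x=\nu$, $\dot\nu=-x$. Put $u=x^0$, $s=\nu^0$, $r=u^2+s^2$ and $p=\la\nu,Jx\ra$. Then $r$ and $p$ are first integrals of $\mathcal G$.

Let $A_0\in C^\infty[0,1]$ be any function that is not identically zero, and let $A=\varepsilon A_0$ with $\varepsilon>0$ small. Set
\[
\chi(u,s)=u\int_0^sA(u^2+\tau^2)\,d\tau,\qquad \kappa=A(r)(u\,ds-s\,du),\qquad m=\chi_u+sA(r).
\]
Then $\mathcal L_{\mathcal G}\kappa=0$ and $d\chi=\kappa+m\,du$.

{\bf Step 1. The metric $\bar F$.} Define a map $\pi:\Sigma\to S^n$, a $1$-form $\varphi$ with values in $x^\perp$, and linear maps $T:x^\perp\to T_{\pi(x,\nu)}S^n$ by
\[
\pi(x,\nu)=e^{\chi J}x,\qquad \varphi=dx+\kappa\,Jx,\qquad T\zeta=e^{\chi J}(\zeta+m\zeta^0Jx).
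\]
Since $(Jx)^0=0$, the map $T$ preserves volume and $d\pi=T\varphi$. Moreover $\mathcal L_{\mathcal G}^2\varphi=-\varphi$.

The form $\la\nu,\varphi\ra=\la\nu,dx\ra+p\kappa$ is invariant under $\mathcal G$. Its value on $\mathcal G$ is the first integral $\Delta=1-prA(r)$. Hence $\omega=\la\nu,\varphi\ra/\Delta$ satisfies
\be\label{reeb}
\omega(\mathcal G)=1,\qquad \iota_{\mathcal G}d\omega=0 .
\ee
The map $j:\Sigma\to T^*S^n$ given by $j(x,\nu)=\Delta^{-1}\la\nu,T^{-1}\,\cdot\,\ra$ covers $\pi$ and pulls the canonical $1$-form back to $\omega$. The diffeomorphism $(x,\nu)\mapsto(x',\nu')=(e^{\chi J}x,e^{\chi J}\nu)$ of $\Sigma$ preserves $u$, $s$ and $p$. In its terms,
\be\label{j}
j=\Delta^{-1}\big(\la\nu',\cdot\,\ra-pm\,du\big)\in T^*_{x'}S^n .
\ee
For $\varepsilon=0$ this is the round unit cotangent bundle. So for small $\varepsilon$ the map $j$ is a diffeomorphism onto the unit cotangent bundle of a Finsler metric $\bar F$. By (\ref{reeb}), $\mathcal G$ is its Reeb field, and the unit speed geodesics of $\bar F$ are the images under $\pi$ of the orbits of $\mathcal G$. Since $x^0\circ\pi=u$, the function $x^0$ satisfies $\ddot x^0=-x^0$ along them.

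{\bf Step 2. The curvature of $\bar F$.} Fix an orbit of $\mathcal G$, with geodesic $\gamma$. The space $E=\{x,\nu\}^\perp$ is constant along it. The Jacobi fields normal to $\gamma$ are the fields $d\pi(Z)=T\varphi(Z)$, where $Z$ is a flow-invariant field along the orbit with $\omega(Z)=0$. For such $Z$, the curve $\zeta=\varphi(Z)$ lies in $E$ and satisfies $\ddot\zeta=-\zeta$. Counting dimensions, we see that the normal Jacobi fields are exactly
\[
T(\zeta_1\cos t+\zeta_2\sin t),\qquad \zeta_1,\zeta_2\in E .
\]
For constant $\zeta\in E$ put $W=T\zeta$, and let a prime denote the covariant derivative along $\gamma$. The Jacobi equations for $W\cos t$ and $W\sin t$ are
\begin{align*}
(W''-W+R_{\dot\gamma}W)\cos t-2W'\sin t&=0,\\
(W''-W+R_{\dot\gamma}W)\sin t+2W'\cos t&=0 .
\end{align*}
Thus $W'=0$ and $R_{\dot\gamma}W=W$. So $\bar F$ has constant flag curvature $1$.

Let $\zeta_1,\dots,\zeta_{n-1}$ be an orthonormal basis of $E$. The frame formed by $\dot\gamma=T\varphi(\mathcal G)$ and the $T\zeta_i$ is parallel, so its Gram matrix for $\bar g_{\dot\gamma}$ is constant. Its round volume is $\la\nu,\varphi(\mathcal G)\ra=\Delta$, which is also constant. Hence $\bar{\mathbf S}=0$ for the round volume form.

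Now apply Lemma \ref{deform} to the function $\delta x^0$, with $\delta>0$ small. The metric $F=\bar F-d\arcsin(\delta x^0)$ has the asserted curvatures, with $c=w/2$.

{\bf Step 3. $F$ is not a Randers metric.} It suffices to show that $\bar F$ is not Randers at $x'=e_1$. By (\ref{j}), its dual unit sphere there meets the plane spanned by $dx^0$ and $dx^2$ in the curve
\[
\frac{(s-pm,\ p)}{1-ps^2A(s^2)},\qquad s^2+p^2=1,\qquad m=\int_0^sA(\tau^2)\,d\tau+sA(s^2).
\]
This curve passes through $(\pm1,0)$ and $(0,\pm1)$, and it is symmetric under reflection of the first coordinate. If it were an ellipse, it would therefore be the unit circle, so that
\[
(s-pm)^2+p^2=\big(1-ps^2A(s^2)\big)^2 .
\]
The part odd in $p$ gives $s\int_0^sA(\tau^2)\,d\tau=0$ for $|s|<1$. Then $A=0$, contrary to our choice. \qed

\section{Projectively flat Finsler metrics}

In projective coordinates $G^i=Py^i$. With $D=y^i\partial/\partial x^i$ we have
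\be\label{pf}
DF=2PF,\qquad \K F^2=P^2-DP ,
\ee
and an admissible function $g$ satisfies
\be\label{adm}
D^2g-2P\,Dg=h_gF^2+\eta_gF .
\ee

\noindent{\bf Proof of Theorem \ref{thm4}}:
Suppose that $\theta\neq0$ at a point of $M_*$, and take a small coordinate ball $U\subset M_*$ around it. The proof of Theorem \ref{thm1}(i) used $n\geq3$ only through Lemma \ref{closed}, so it applies here. We have $a\neq0$, and so $dw$ vanishes nowhere on $U$. There are two cases.

{\bf Case (a) $k\geq2$.} Given $x\in U$, choose a nonzero $g\in\mathcal A$ with $h_g(x)=0$. Then $dg(x)\neq0$. On the hyperplane $Dg=0$ of $T_xM$, equation (\ref{adm}) reads $D^2g=\eta_gF$. Comparing $y$ with $-y$, we see that $\eta_g$ and $D^2g$ both vanish on this hyperplane, so both are divisible by $Dg$. Dividing (\ref{adm}) by $Dg$ gives
\[
P=\lambda F+\gamma ,
\]
with $\lambda$ a number and $\gamma$ a linear form. They depend smoothly on $x$, because $\lambda$ is the ratio of the even parts of $P$ and $F$. By (\ref{pf}),
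\[
\K F^2=-\lambda^2F^2-(D\lambda)F+\gamma^2-D\gamma .
\]
Lemma \ref{randers} gives $\sigma=-\lambda^2$ and $\frac32dw=-d\lambda$. Hence $\eta_w=-2d\sigma=-6\lambda\,dw$. On the other hand, (\ref{adm}) for $g=w$ and Lemma \ref{randers} give $\eta_w=-2\lambda\,dw$. So $\lambda=0$ on $U$, and then $dw=0$. This is a contradiction.

{\bf Case (b) $k=1$.} We may take $z=w$. Then (\ref{ode}) reads $\ddot w=b\dot w+h$, where $b=2L-3w$ and $h$ is a polynomial in $w$ with leading term $-w^3$. Where $Dw\neq0$, put $s=1/\dot w=F/Dw$.

On a line with affine parameter $r$ and arc length $t$, (\ref{pf}) gives $\{t,r\}=-2\K F^2$. Hence $\{w,r\}=(\{w,t\}-2\K)F^2$. Dividing by $(Dw)^2$ and using the equation for $\ddot w$, we obtain
\be\label{Q1}
R_1:=\frac{Dw\,D^3w-\frac32(D^2w)^2}{(Dw)^4}=Q_1(w,s),
\ee
where
\[
Q_1=-6s+s^2\big[h'-2\sigma+b(b+hs)-\tfrac32(b+hs)^2\big]=-\tfrac32h^2s^4+\cdots .
\]
Along the line $ds/dw=-bs^2-hs^3$. Applying $(Dw)^{-1}D$ to (\ref{Q1}) therefore gives
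\[
R_2:=\frac{DR_1}{Dw}=Q_2(w,s),\qquad Q_2=\partial_wQ_1-(bs^2+hs^3)\,\partial_sQ_1=6h^3s^6+\cdots .
\]

Fix $x\in U$ with $h(w(x))\neq0$. Then $R_1,R_2$ lie in the field $\R(y)$ of rational functions, and $Q_1,Q_2\in\R[s]$ have degrees $4$ and $6$. The degree of the field extension $\R(s)\supset\R(Q_1,Q_2)$ divides both $4$ and $6$, so it is at most $2$. Thus there is a polynomial identity in $s$,
\[
c_2(Q_1,Q_2)s^2+c_1(Q_1,Q_2)s+c_0(Q_1,Q_2)=0,
\]
where the $c_i$ are polynomials and $c_2(Q_1(s),Q_2(s))$ is not identically zero. The function $F/Dw$ takes infinitely many values on $T_xM$, so $c_2(R_1,R_2)\neq0$ in $\R(y)$. Hence $F(x,\cdot)$ satisfies a quadratic equation over $\R(y)$.

The elements of $\R(y)[T]$ that vanish at $T=F(x,y)$ for a dense open set of $y$ form a proper ideal. Its monic generator $\Phi$ has degree one or two. By (\ref{Q1}), $\Phi$ divides
\[
(Dw)^4\big(Q_1(T/Dw)-R_1\big),
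\]
which is a homogeneous quartic in $\R[y,T]$ whose $T^4$-coefficient is a nonzero constant. By Gauss's lemma $\Phi\in\R[y,T]$, and as a factor of a homogeneous polynomial it is homogeneous. After multiplying $\Phi$ by $T$ if necessary, we get a relation $F^2+\eta F=Q$ on $T_xM$, with $\eta$ linear and $Q$ quadratic. By Lemma \ref{randers} this contradicts $x\in M_*$. \qed

\end{document}
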